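\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\HH}{\mathbf{H}^{(\lambda)}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VV}{\widehat{\mathcal{V}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\head}[1]{\bigskip\begin{center}\bf #1\end{center}\nopagebreak}
\newcommand{\no}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\Large A short proof of Saito's non-surjectivity theorem\\[2pt]
for admissible normal functions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

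\begin{quote}\small
{\bf Abstract.} M.~Saito showed that a Hodge class in the local intersection
cohomology of a variation of Hodge structure need not come from an admissible
normal function. We give a short proof, using the monodromy along a single loop
and a deformation given by one unipotent matrix. The same proof applies to many
nilpotent orbits whose monodromy logarithm has higher rank.
\end{quote}

\head{Introduction}

\noindent
Put $S=\D^n$ and $S^*=(\D^*)^n$, with inclusions $j:S^*\to S$ and
$i_0:\{0\}\to S$. Consider on $S^*$ a polarizable variation of Hodge structure
$\bH$ of weight $-1$, with underlying filtered bundle $(\V,F)$. The extensions
of $\Q_{S^*}$ by $\bH_\Q$ in the category of admissible variations of mixed
Hodge structure form the group ${\rm NF}(S^*,\bH_\Q)^{\rm ad}_S$ of admissible
normal functions with rational coefficients [9]. The class of the underlying
extension of local systems is a Hodge class in the local intersection
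cohomology (see [1]), and this defines
\begin{equation}
{\rm NF}(S^*,\bH_\Q)^{\rm ad}_S\to
\Hom_{\rm MHS}(\Q,H^1i_0^*j_{!*}\bH_\Q).\tag{0.1}
\end{equation}
The image of (0.1) was studied by M.~Saito [10], who first gave a sufficient
condition for surjectivity.

\no{Theorem 1} (Saito). {\it If the connection preserves $F^{-1}\V$, for
instance if $\Gr_F^{-2}\V=0$, then $(0.1)$ is surjective.}

\medskip
His main result is that surjectivity can fail, and that this cannot be detected
from the limit mixed Hodge structure. Define $f:S^*\to\D^*$ by
$f(t_1,\dots,t_n)=t_1\cdots t_n$.

\no{Theorem 2} (Saito). {\it Let $\bH$ be a nilpotent orbit of weight $-1$ on
$\D^*$ with $\dim\Img N=1$ and $\Gr^1_F\V\ne0$, where $N$ is the monodromy
logarithm. After shrinking $\D$, there is a non-horizontal holomorphic family
$\HH$ $(|\la|\ll1)$ of polarizable variations of Hodge structure on $\D^*$ with
the following properties.

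\smallskip\noindent
{\rm(i)} $\bH^{(0)}=\bH$, and all the $\HH$ have the same limit mixed Hodge
structure.

\smallskip\noindent
{\rm(ii)} For $n\ge2$, the mixed Hodge structure $H^1i_0^*j_{!*}f^*\HH_\Q$ is
isomorphic to $\Q^{n-1}$. In particular, the target of $(0.1)$ for $f^*\HH$ is
nonzero.

\smallskip\noindent
{\rm(iii)} For $n\ge2$ and $\la\ne0$, the morphism $(0.1)$ for $f^*\HH$ is
zero.}

\medskip
The purpose of this note is to simplify the proof of Theorem~2. The proof in
[10] splits off a real nilpotent orbit of rank four and deforms it. It then
checks positivity by solving for the Hodge decomposition of the deformed
variation, and excludes normal functions by a power series expansion at the
origin. None of these computations, nor the splitting, is needed here.

The starting point is that $f^*\HH$ is constant on the fibers of $f$. By
Griffiths transversality, the monodromy of a normal function along a loop in a
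fiber then lies in $F^{-1}$, see (1.4). So it suffices to move $F^{-1}$ away
from $\Img N$. We do this by a symplectic matrix $1+Y$ with $Y^2=0$, built from
two vectors, see (2.2). The result is still a polarized variation because a
polynomial without zeros on a closed half-line is bounded away from zero there,
see (2.1). The rank of $N$ plays no role in these three steps, and we get an
extension of Theorem~2 suggested in [10], Remark~2.4\,(iii), see
Theorem~(2.4).

For a particular choice of the two vectors our family is that of [10], see
Remark~(2.5)\,(i). The idea behind (1.4) is Griffiths' observation that an
Abel--Jacobi map to a fixed intermediate Jacobian is locally constant modulo
$F^{-1}$, see [5]. G.~Pearlstein pointed out (see [10], Remark~2.4\,(i)) that
the examples can be described using the general existence theorems for period
maps near the boundary, for which see [3], Th.~2.8, [2], Th.~2.7 and [7],
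Th.~6.16. We do not use these theorems. Proposition~(2.1) is an elementary
one-variable substitute for their positivity part.

Section~1 contains a sufficient condition and a necessary condition for a class
to come from a normal function. The first is a condensed form of Saito's
argument, and is included only to give a complete proof of Theorem~1. Section~2
contains the proof of Theorem~2, which uses only (1.1) and (1.4) from
Section~1.

\head{1. Classes of extensions}

\no{1.1.~Cocycles.}
Suppose the monodromies $T_k$ of $\bH$ are unipotent, and put
$N_k=\frac1{2\pi i}\log T_k$. Let $H$ be the limit mixed Hodge structure [11].
We regard $H_\C$ as the space of multivalued horizontal sections. The Deligne
extension $\VV$ is identified with $\cO_S\otimes H_\C$ by $u\mapsto\tilde u$,
where
\begin{equation}
\tilde u=\exp\bigl(-{\textstyle\sum_k}(\log t_k)N_k\bigr)u,\qquad
\nabla_{t_k\partial/\partial t_k}\tilde u=-\widetilde{N_ku}.\tag{1.1.1}
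\end{equation}
The $F^p\V$ extend to subbundles of $\VV$, whose fibers at $0$ are the
$F^pH_\C$.

The group $H^1(S^*,\bH_\Q)$ is computed by the Koszul complex of the $N_k$. A
cocycle is a family $(a_k)\in H(-1)^n$ with $N_ka_l=N_la_k$, and the
coboundaries are the $(N_ku)$ for $u\in H$. We use the standard description of
the local intersection cohomology as a mixed Hodge structure ([4], [8]):
\begin{equation}
H^1i_0^*j_{!*}\bH_\Q=
\{\text{cocycles with }a_k\in\Img N_k\text{ for all }k\}\big/
\{\text{coboundaries}\}.\tag{1.1.2}
\end{equation}
Let $0\to\bH_\Q\to\bH'\to\Q_{S^*}\to0$ be an extension of local systems, and
mark by a prime the objects attached to $\bH'$. Its class is the image of $1$
under the connecting morphism of the Koszul complexes. It is thus represented
by
\begin{equation}
a_k=N'_k\sigma,\quad\text{where $\sigma\in H'_\C$ is any lift of $1$.}
\tag{1.1.3}
\end{equation}
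Every complex cocycle in the class is obtained by a suitable choice of
$\sigma$.

Suppose now that $\bH$ is the pull-back by $f$ of a variation on $\D^*$ with
unipotent monodromy $T$. The two variations have the same limit $H$, and every
$N_k$ equals $N=\frac1{2\pi i}\log T$. So the cocycle condition reads
$N(a_k-a_1)=0$, and $(a_k)\mapsto(a_k-a_1)_{k\ge2}$ induces an isomorphism of
mixed Hodge structures
\begin{equation}
H^1i_0^*j_{!*}\bH_\Q\cong K(-1)^{n-1},\qquad
K:=\Ker(\log T)\cap\Img(\log T)\subset H.\tag{1.1.4}
\end{equation}
An element $a\in K_\C$ is a single-valued horizontal section, and
$\tilde a=a$.

\no{1.2.~Proposition.} {\it Let $\alpha$ be a rational class in $(1.1.2)$.
Suppose it is represented by a complex cocycle $(a_k)$ such that all the
$\tilde a_k$ are sections of $F^{-1}\V$. Then $\alpha$ is the class of an
admissible normal function.}

\pf (Cf.\ [10], 1.4--5.) Take the extension of local systems $\bH'$ with class
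$\alpha$, and a lift $\sigma$ with $N'_k\sigma=a_k$. Let $W$ be the filtration
with $\Gr^W_{-1}\bH'=\bH_\Q$ and $\Gr^W_0\bH'=\Q_{S^*}$. Put $F^p\VV'=F^p\VV$
for $p>0$, and $F^p\VV'=F^p\VV\oplus\cO_S\tilde\sigma$ for $p\le0$.
Transversality holds because
$\nabla_{t_k\partial/\partial t_k}\tilde\sigma=-\tilde a_k$. So we have an
extension of variations of mixed Hodge structure.

By Kashiwara ([6], 4.4.1 and 4.5.2), a graded-polarizable variation with
unipotent monodromies is admissible if $F$ extends to the Deligne extension
with $\Gr_F\Gr^W$ locally free, and each $N'_k$ has a monodromy filtration
relative to $W$. The first condition holds by construction. For the second,
$a_k\in\Img N_k$ implies that some lift of $1$ is killed by $N'_k$. Hence $W$
splits compatibly with $N'_k$, and the relative monodromy filtration exists.
\hfill$\square$

\no{1.3.~Proof of Theorem 1.}
If $\Gr_F^{-2}\V=0$, then $F^{-1}\V$ is preserved by the connection, by
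transversality. So assume the latter condition, and suppose first that the
monodromies are unipotent. Let $L\subset H_\C$ consist of the multivalued
horizontal sections of $F^{-1}\V$. The $\tilde u$ for $u\in L$ generate a
subbundle of $\VV$ which agrees with $F^{-1}\VV$ on $S^*$, hence on $S$. So
$L=F^{-1}H_\C$. A Hodge class is represented by a cocycle with
$a_k\in F^0(H(-1))_\C=F^{-1}H_\C$, and Proposition~(1.2) applies.

In general, the monodromies become unipotent on a covering
$(t_k)\mapsto(t_k^m)$. Apply the above to the pull-back of the extension of
local systems defined by the given class, and replace $\tilde\sigma$ by its
average under the covering group. Its derivatives still lie in $F^{-1}\V$, and
the filtration now descends to $S^*$. The resulting variation is admissible,
since this can be tested on the covering.
\hfill$\square$

\no{1.4.~Proposition.} {\it Let $\bH$ be a pull-back by $f$ as in $(1.1.4)$,
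and let $(a_k)$ represent the class of an extension $\bH'$ of $\Q_{S^*}$ by
$\bH_\Q$ as variations of mixed Hodge structure. Then every $a_k-a_1$ is a
section of $F^{-1}\V$.}

\pf Take $x\in S^*$ and $k\ge2$, and let $Z$ be the fiber of $f$ through $x$.
We have
$$F^{-1}\V'=F^{-1}\V+F^0\V'.$$
The first summand is constant along $Z$, and derivatives of sections of the
second lie in $F^{-1}\V'$. So $F^{-1}\V'$ is preserved by parallel transport
in $Z$.

Multiplying $t_k$ by $e^{i\theta}$ and $t_1$ by $e^{-i\theta}$
$(0\le\theta\le2\pi)$ gives a loop in $Z$ based at $x$, with monodromy
$\exp2\pi i(N'_k-N'_1)$. Choose the lift $\sigma$ of $1$ in $F^0\V'_x$. By
(1.1.3) and $N_k=N_1$, the loop carries $\sigma$ to $\sigma+2\pi i(a_k-a_1)$.
Hence $a_k-a_1\in F^{-1}\V'_x\cap\V_x=F^{-1}\V_x$.
\hfill$\square$

\head{2. Deformation of the Hodge filtration}

\noindent
From now on $\bH$ is a nilpotent orbit of weight $-1$ on $\D^*$, polarized by a
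skew-symmetric form $\pr{\,}{\,}$ on $H_\Q$. We write $F^p$ for $F^pH_\C$. The
Hodge filtration at $t$ is $\exp(-(\log t)N)F$, and
$$\pr{F^p}{F^{-p}}=0,\qquad NF^p\subset F^{p-1},\qquad
\pr{Nx}{x'}=-\pr{x}{Nx'},\qquad\overline N=-N.$$
We replace $\D$ by a smaller disk of radius $r<1$, so that $\bH$ is a polarized
variation for $0<|t|\le r$.

\no{2.1.~Proposition.} {\it Let $g:\C\to{\rm Sp}(H_\C)$ be a polynomial map
with $g(0)=1$. There is $\varepsilon>0$ such that, for $|\la|<\varepsilon$ and
$0<|t|\le r$, the filtration $\exp(-(\log t)N)\,g(\la t)F$ defines a Hodge
structure of weight $-1$ polarized by $\pr{\,}{\,}$.}

\pf Put $s=\la t$ and $y=\log|t|^2$. Apply $\exp((\log t)N)$ to the filtration
and to its conjugate. The condition for a Hodge structure of weight $-1$
becomes
$$H_\C=g(s)F^p\oplus\exp(yN)\,\overline{g(s)F^{-p}}\quad\text{for all }p.$$
Fixing bases of $F^p$ and $F^{-p}$, this is the non-vanishing of a determinant
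$P_p(y,s,\bar s)$, which is a polynomial since $N$ is nilpotent. Only finitely
many $p$ matter. By the choice of $r$, the polynomial $P_p(y,0,0)$ has no zero
for $y\le\log r^2$, so its absolute value is at least some $c>0$ there. As
$|t|\,|y|^m$ is bounded for every $m$, there is $C>0$ with
$$|P_p(y,\la t,\overline{\la t})-P_p(y,0,0)|\le C|\la|
\quad\text{for }|\la|\le1,\ 0<|t|\le r.$$
So we have a Hodge structure for $|\la|<\varepsilon:=\min(1,c/C)$.

The relation $\pr{F^p}{F^{-p}}=0$ is preserved by symplectic transformations.
Hence the Hodge decomposition is orthogonal for the nondegenerate Hermitian
form $i\pr{x}{\overline{x'}}$, and this form is nondegenerate on each summand.
For fixed $t$ the summands vary continuously with $\la$. So the signature on
each of them is the same as for $\la=0$, where we have a polarization.
\hfill$\square$

\no{2.2.~Construction.}
We need vectors $e,v\in H_\C$ which satisfy, with $\delta:=Ne$,
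\begin{equation}
e\in F^0,\quad v\in F^{-2}\setminus F^{-1},\quad N\delta=Nv=0,\quad
\pr e\delta=1,\quad\pr ve=\pr v\delta=0.\tag{2.2.1}
\end{equation}
They exist under the hypotheses of Theorem~2. Indeed, $N^2=0$, and
$\Gr^W_0H=H/\Ker N$ has dimension one, hence type $(0,0)$. So there is
$e\in F^0$ outside $\Ker N$. Since $\Ker N=(\Img N)^\perp=\delta^\perp$, we can
rescale $e$ so that $\pr e\delta=1$. By $\Gr_F^1\V\ne0$ and Hodge symmetry
there is $v\in F^{-2}\setminus F^{-1}$. Adding a linear combination of
$e,\delta\in F^{-1}$, we make $v$ orthogonal to both, and then $Nv=0$.

The rest of the construction uses only (2.2.1). For $a,b\in H_\C$, define
$a\cdot b\in\mathfrak{sp}(H_\C)$ by $(a\cdot b)x=\pr xa\,b+\pr xb\,a$. Put
$$g(s)=1+Y,\qquad Y=s\,v\cdot(e+\delta)+\tfrac14s^2\,v\cdot v.$$
The span of $v$ and $e+\delta$ is isotropic, so the product of any two of the
operators $v\cdot(e+\delta)$, $v\cdot v$ is zero. Thus $g=\exp Y$ is
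symplectic, and $g^{-1}=1-Y$. From (2.2.1) we get
\begin{equation}
Yv=0,\quad Ye=sv,\quad Y\delta=-sv,\quad
NYx=s\pr xv\,\delta,\quad YNx=-s\pr x\delta\,v.\tag{2.2.2}
\end{equation}
It follows that
\begin{equation}
\begin{aligned}
g^{-1}s\frac{dg}{ds}&=s\frac{dY}{ds}
=s\,v\cdot e+s\,v\cdot\delta+\tfrac12s^2\,v\cdot v,\\
g^{-1}Ng&=N+(NY-YN)-YNY=N+s\,v\cdot\delta+\tfrac12s^2\,v\cdot v.
\end{aligned}\tag{2.2.3}
\end{equation}

Let $\HH$ have the same local system and pairing as $\bH$, and the Hodge
filtration
$$F^p_\la=g(\la t)(\cO_\D\otimes F^p)\subset\cO_\D\otimes H_\C=\VV.$$
In this trivialization $\nabla_{t\,d/dt}=t\frac d{dt}-N$ by (1.1.1).
Subtracting the two lines of (2.2.3), we obtain for $x\in F^p$
$$\nabla_{t\,d/dt}\bigl(g(\la t)x\bigr)
=g(\la t)\bigl(\la t\pr xv\,e+\la t\pr xe\,v-Nx\bigr).$$
The three terms on the right lie in $F^{p-1}$. Indeed, $\pr xv\ne0$ forces
$p\le1$, and then $e\in F^{p-1}$. Likewise $\pr xe\ne0$ forces $p\le-1$, and
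then $v\in F^{p-1}$. This proves Griffiths transversality, and by
Proposition~(2.1), $\HH$ is a polarized variation of Hodge structure on $\D^*$
for $|\la|<\varepsilon$.

Since $g(0)=1$, we have $\bH^{(0)}=\bH$, and the fiber of $F_\la$ at $t=0$ is
$F$. So the limit mixed Hodge structure is $H$ for every $\la$. The family is
not horizontal: the section $g(\la t)e=e+\la tv$ of $F^0_\la$ has
$\la$-derivative $tv=t\,g(\la t)v$, which is not in $F^{-1}_\la$.

\no{2.3.~Proof of Theorem 2.}
The family of (2.2) satisfies (i). Here $K=W_{-2}H$ is pure of weight $-2$ and
of dimension one. So $K(-1)\cong\Q$, and (ii) follows from (1.1.4). For
$\la t\ne0$ we have by (2.2.2)
$$g(\la t)^{-1}\delta=\delta+\la tv\notin F^{-1}.$$
Thus no nonzero element of $K_\C=\C\delta$ lies in $F^{-1}_\la$ at any point of
$\D^*$. If $(a_k)$ represents the class of an admissible normal function for
$f^*\HH$, then Proposition~(1.4) gives $a_k-a_1=0$ for all $k$. The class is
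zero by (1.1.4), and this proves (iii).
\hfill$\square$

\medskip
To treat $N$ of higher rank, only the choice of $e$ and $v$ has to be changed.
The hypotheses below are those proposed in [10], (2.4.1).

\no{2.4.~Theorem.} {\it Let $\bH$ be a nilpotent orbit of weight $-1$ on $\D^*$
such that $\Gr_F^{-2}\Ker N\ne0$ and $A:=K_\Q\cap F^{-1}\ne0$. Then there is a
family $\HH$ as in Theorem~$2$ satisfying {\rm(i)} and {\rm(iii)}, and the
target of $(0.1)$ for $f^*\HH$ is isomorphic to $A^{n-1}$.}

\pf Put $E=F^0\cap\Ker N^2$. Recall that $K\subset W_{-2}$ and
$\Ker N^2\subset W_0$. Let $a\in A$ be nonzero. Its class in $\Gr^W_{-2}$ is
nonzero, since $F^{-1}\cap W_{-3}$ contains no nonzero real vector. As $N$ is
strict for $F$, we have $a=Ne_a$ with $e_a\in E$. Since
$N:\Gr^W_0\to\Gr^W_{-2}$ is bijective, the class of $e_a$ in $\Gr^W_0$ is a
nonzero multiple of a real primitive class of type $(0,0)$. The primitive part
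is polarized by a multiple of $\pr{x}{Nx'}$ ([11], 6.16), so
$\pr{e_a}{a}=\pr{e_a}{Ne_a}\ne0$.

The functions $\pr e{Ne}$ and $\pr ea$ $(0\ne a\in A)$ of $e\in E$ are
therefore nonzero polynomials, and there are countably many of them. Choose $e$
where none of them vanishes, and rescale it so that $\pr e{Ne}=1$. Choose
$v\in F^{-2}\cap\Ker N$ outside $F^{-1}$, and replace it by $v+\pr ve\,Ne$.
Then (2.2.1) holds, and (2.2) gives a family satisfying (i). The target of
(0.1) is given by (1.1.4). A nonzero $a\in A$ lies in $\Img N$, so it is
orthogonal to $v$ and $\delta$, and
$$g(\la t)^{-1}a=a+\la t\pr ea\,v\notin F^{-1}\quad\text{for }\la t\ne0.$$
Now (iii) follows from Proposition~(1.4) as in (2.3).
\hfill$\square$

\no{2.5.~Remarks.}
(i) With the notation of [10], 2.1--2, take $e=c\,(u_2+(a-1)u_3)$ and
$v=cu_4$, where $c^2\pr{u_2}{u_3}=1$. Then $g(\la t)$ carries $u_1,e,\delta,v$
to constant multiples of the sections $w_1,\dots,w_4$ used there. So (2.2)
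includes Saito's family.

\medskip
(ii) Theorem~1.5 of [10] replaces the hypothesis of Theorem~1 by the condition
that $F^{-1}\V$ be generated by sections of the form $\tilde u$. The argument
of (1.3) covers this case too, with $L$ the span of these $u$.

\head{References}

{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}

\item P.~Brosnan, H.~Fang, Z.~Nie and G.~Pearlstein, Singularities of
admissible normal functions, Invent.\ Math.\ 177 (2009), 599--629.

\item E.~Cattani and J.~Fernandez, Asymptotic Hodge theory and quantum
products, Contemp.\ Math.\ 276 (2001), 115--136.

\item E.~Cattani and A.~Kaplan, Degenerating variations of Hodge structure,
Ast\'erisque 179--180 (1989), 67--96.

\item E.~Cattani, A.~Kaplan and W.~Schmid, $L^2$ and intersection cohomologies
for a polarizable variation of Hodge structure, Invent.\ Math.\ 87 (1987),
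217--252.

\item P.~Griffiths, On the periods of certain rational integrals I, II, Ann.\
of Math.\ 90 (1969), 460--541.

\item M.~Kashiwara, A study of variation of mixed Hodge structure, Publ.\ RIMS,
Kyoto Univ.\ 22 (1986), 991--1024.

\item G.~Pearlstein, Variations of mixed Hodge structure, Higgs fields, and
quantum cohomology, Manuscripta Math.\ 102 (2000), 269--310.

\item M.~Saito, Mixed Hodge modules, Publ.\ RIMS, Kyoto Univ.\ 26 (1990),
221--333.

\item M.~Saito, Admissible normal functions, J.\ Algebraic Geom.\ 5 (1996),
235--276.

\item M.~Saito, Cohomology classes of admissible normal functions,
arXiv:0904.1593.

\item W.~Schmid, Variation of Hodge structure: the singularities of the period
mapping, Invent.\ Math.\ 22 (1973), 211--319.
\end{enumerate}}

\end{document}
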